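# Solving the selection-recombination equation: the exact range of explicit solvability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alberti and Baake solved the deterministic selection-recombination equation by iterated integrals when one biallelic site is selected and recombination is by single crossovers. We allow arbitrary finite alphabets, fitness functions and recombination rates, and determine exactly when an explicit solution exists. If recombination never separates two selected sites, we give a recursive integral formula for every initial condition. In all other cases, for almost every initial condition, the solution cannot be obtained by finitely many quadratures. This remains true if solutions of arbitrary linear and first-order algebraic differential equations are admitted as building blocks.

## 1. Introduction

The *recombination equation* describes how the reshuffling of parental sequences changes the type distribution of an infinite population. Although nonlinear, it can be solved for any number of sites and any pattern of recombination [5]. Adding selection yields the *selection-recombination equation* (SRE), which Akin [1] declared "impossible to solve explicitly".

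Alberti and Baake [3] found an important exception. For one biallelic selected site, any number of neutral sites and single crossovers, they expressed the solution by a finite recursion of integrals and constructed dual processes. A second derivation appears in [4]. Alberti [2] extended the duality to general recombination and to more general forces acting at one site, with a recursive formula in the single-crossover case. These results leave open whether anything comparable is possible once recombination separates two selected sites. To our knowledge, neither a general solution nor a proof of impossibility is known, even for two biallelic sites.

This article settles the question for all fitness functions and all recombination rates (Theorem 2.3). We first extend the recursive solution to multiple crossovers and multiple parents, with arbitrary selection on a block of sites that is never split. This part is elementary and closely related to the duality in [2]. The main work is the converse: *for every other choice of parameters, not even the mean fitness is an explicit function of time, for almost every initial condition*. We also obtain a precise form of Akin's assertion for almost all diploid fitness matrices.

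Our notion of explicitness comes from the irreducibility theory of Painlevé, Nishioka [11] and Umemura [13], as does the strategy of excluding extensions of transcendence degree one. The use of valuations for such purposes goes back at least to Rosenlicht [12]; see [8] for recent work in this spirit. Our passage from two sites to many is a specialisation argument. Specialisation theorems for other properties of vector fields are due to Jaoui [10] and to Casale and Davy [6]. We prove the version we need, using only textbook field theory.

Section 2 introduces the model and states the dichotomy, and Section 3 contains the recursion. The two-site obstruction is found in Section 4. After an algebraic interlude in Section 5, it is transferred to the general model in Section 6. Section 7 treats diploid selection and the limits of the result.

## 2. The selection-recombination equation

Let $S=\{1,\dots,n\}$ be the set of sites and $X=X_1\times\dots\times X_n$ the type space, where each $X_i$ is finite and has at least two letters. For a signed measure $\nu$ and a set $A$ of sites, $\nu^A$ denotes the marginal on $A$. In particular, $\nu^\varnothing$ is the total mass.

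Fix a *fitness function* $m\colon X\to\mathbb R$ and a *recombination rate* $\varrho_{\mathcal A}\ge0$ for each partition $\mathcal A$ of $S$. The SRE is

$$
\dot\omega_t=(m-\mu_t)\,\omega_t+\sum_{\mathcal A}\varrho_{\mathcal A}\Big(\bigotimes_{A\in\mathcal A}\omega_t^A-\omega_t\Big),\qquad \mu_t:=\sum_{x\in X}m(x)\,\omega_t(x). \tag{2.1}
$$

Here $m$ acts by multiplication, and $\mu_t$ is the *mean fitness*. For a probability measure $\omega_0$, the solution consists of probability measures and is real analytic on $[0,\infty)$. The model of [3] has $X_i=\{0,1\}$ and $m(x)=s(1-x_{i_*})$, and its rates are supported on partitions into two intervals.

**Definition 2.1.** A site $i$ is *selected* if $m(x)\ne m(y)$ for two types that differ only at $i$. Two sites are *separable* if they lie in different blocks of some $\mathcal A$ with $\varrho_{\mathcal A}>0$.

**Definition 2.2.** A function is *explicit* near $t_0$ if it belongs to the last member of a chain $\mathbb C=K_0\subseteq\dots\subseteq K_l$ of differential fields of meromorphic functions on a disc about $t_0$, with the following property. Each $K_{i+1}$ is generated over $K_i$ by a function $y$ and its derivatives, where either

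1. $P(y,y')=0$ for some nonzero polynomial $P$ over $K_i$, or
2. $y$ solves a monic homogeneous linear differential equation, of any order, over $K_i$.

The function is *Liouvillian*, or *given by quadratures*, if the chain can be chosen so that each $y$ is algebraic over $K_i$, or satisfies $y'\in K_i$ or $y'/y\in K_i$.

Both classes are fields. The formulae of [3] are Liouvillian. The explicit functions form a much larger class, which includes hypergeometric and elliptic functions, and all solutions of Riccati and Abel equations with explicit coefficients.

We call $\omega_0$ *generic* if its coordinates, with one omitted, are algebraically independent over the field generated by the values of $m$ and the rates. The non-generic measures lie in countably many proper algebraic subsets of the simplex, so they form a Lebesgue null set.

**Theorem 2.3 (dichotomy).** *Let $m$ and $(\varrho_{\mathcal A})$ be arbitrary.*

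*(a) If no two selected sites are separable, then, for every $\omega_0$, the solution of (2.1) is given by the recursion of Theorem 3.1, and all its components are Liouvillian.*

*(b) If two selected sites are separable, then, for every generic $\omega_0$, the mean fitness is not explicit near any $t_0\ge0$. In particular, some component of the solution is not explicit.*

Part (a) is proved in the next section, and part (b) at the end of Section 6.

## 3. Recursive solution for general recombination

Assume that no two selected sites are separable. Let $B$ be the set of selected sites, or any single site if none is selected. Then $m$ depends only on the letters in $B$, and no partition of positive rate splits $B$. Marginalising (2.1) to $B$ leaves the pure selection equation, so

$$
\omega_t^B=\frac{e^{tm}\omega_0^B}{Z_t},\qquad Z_t:=\sum_x e^{tm(x)}\omega_0(x),\qquad \mu_t=\frac{\dot Z_t}{Z_t}. \tag{3.1}
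$$

The recursion runs over the nonempty sets $U\subseteq S\setminus B$. Let $\sigma_U$ be the total rate of the partitions that split $U$. Let $r_U$ be the total rate of those in which $U$ lies in one block and $B$ in another. Put

$$
g_t^U:=\sum_{\mathcal A\text{ splits }U}\varrho_{\mathcal A}\bigotimes_{A\in\mathcal A}\omega_t^{A\cap(B\cup U)} .
$$

Each factor is a marginal of $\omega_t^{B\cup V}$ for the *proper* subset $V=A\cap U$ of $U$. For a signed measure $\nu$ on the types over $B\cup U$, define

$$
\Phi_{\tau,t}\nu:=\frac{Z_\tau}{Z_t}\,e^{(t-\tau)m}\nu ,
$$

$$
T^U_{\tau,t}\nu:=e^{-\sigma_U(t-\tau)}\Big(e^{-r_U(t-\tau)}\Phi_{\tau,t}\nu+\omega_t^B\otimes\int_\tau^t r_Ue^{-r_U(\theta-\tau)}(\Phi_{\tau,\theta}\nu)^U\,d\theta\Big).
$$

**Theorem 3.1.** *For every nonempty $U\subseteq S\setminus B$ and every $t\ge0$,*

$$
\omega_t^{B\cup U}=T^U_{0,t}\,\omega_0^{B\cup U}+\int_0^tT^U_{\tau,t}\,g_\tau^U\,d\tau. \tag{3.2}
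$$

*Starting from (3.1), this determines $\omega_t$ by recursion on $|U|$.*

*Proof.* A partition of positive rate that does not split $U$ induces either $\{B\cup U\}$ or $\{B,U\}$ on $B\cup U$. Hence $\xi_t=\omega_t^{B\cup U}$ satisfies the linear equation

$$
\dot\xi_t=(m-\mu_t-\sigma_U-r_U)\,\xi_t+r_U\,\omega_t^B\otimes\xi_t^U+g_t^U. \tag{3.3}
$$

Write the bracket in the definition of $T^U_{\tau,t}\nu$ as $\zeta_t=a_t+\omega_t^B\otimes c_t$. We have $\dot a_t=(m-\mu_t-r_U)a_t$, $\dot c_t=r_Ua_t^U$ and $\zeta_t^U=a_t^U+c_t$. Together with $\dot\omega_t^B=(m-\mu_t)\omega_t^B$, this gives

$$
\dot\zeta_t=(m-\mu_t-r_U)\zeta_t+r_U\,\omega_t^B\otimes\zeta_t^U,\qquad\zeta_\tau=\nu .
$$

So $T^U_{\tau,t}$ is the propagator of the homogeneous part of (3.3), and (3.2) follows by variation of constants. ∎

*Proof of Theorem 2.3(a).* Each matrix entry of $\Phi_{\tau,t}$ is the product of an elementary function of $\tau$ and one of $t$. Writing $\int_\tau^t=\int_0^t-\int_0^\tau$, we see that each entry of $T^U_{\tau,t}$ is a finite sum of products $f_1(\tau)f_2(t)$ of Liouvillian functions. The claim follows from (3.2) by induction on $|U|$. ∎

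**Remark 3.2.** If $|U|=1$, then $\sigma_U$ and $g^U$ vanish, and (3.2) is the two-site case of the recursion in [3]. In general, $r_U$ is the resetting rate of the labelled partitioning process in [2]. The use of closed equations for marginals follows [5] and the appendix of [3]. ◇

## 4. Two selected sites

Take $X=\{0,1\}^2$, and let the two sites be separated at rate $r$. Adding a constant to $m$ does not change (2.1), so we may write

$$
m(00)=0,\quad m(10)=s_1,\quad m(01)=s_2,\quad m(11)=s_1+s_2+\eta .
$$

Put $\alpha:=m(11)-m(01)=s_1+\eta$ and $\beta:=m(11)-m(10)=s_2+\eta$. Let $p$ and $q$ be the frequencies of the letter $1$ at the two sites, and $u$ the frequency of the type $11$. With primes for time derivatives, the SRE becomes

$$
\begin{aligned}
p'+(\mu-s_1)\,p&=\beta u,\\
q'+(\mu-s_2)\,q&=\alpha u,\\
u'+(\mu-m(11)+r)\,u&=r\,pq,
\end{aligned}
\qquad\qquad \mu=s_1p+s_2q+\eta u. \tag{4.1}
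$$

We assume throughout that $\alpha\beta r\ne0$. Note that $\mu=\alpha p+\beta q$ if $\eta=0$.

All fields below have characteristic zero, and $\operatorname{acl}$ denotes algebraic closure. Recall that derivations extend uniquely to algebraic extensions. Let $k$ be an algebraically closed field that contains the parameters and carries the zero derivation. A solution $z=(p,q,u)$ of (4.1) in a differential field over $k$ is *generic* if $p,q,u$ are algebraically independent over $k$.

**Proposition 4.1.** *Let $z$ be a generic solution of (4.1). For every differential field $K\supseteq k$ of finite transcendence degree over $k$, one has $\operatorname{trdeg}K(z)/K\ne1$.*

The idea is that $z$ would otherwise lie on an algebraic curve over $K$ and thus have a pole. No pole is compatible both with the equations and with the way in which the flow changes volume.

*Proof.* We may take $K$ algebraically closed. Suppose that $F=K(z)$ has transcendence degree one over $K$. Choose a place of $F/K$, with valuation $v$ and uniformiser $\pi\in F$, such that

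$$
\min\{v(p),v(q),v(u)\}<0. \tag{4.2}
$$

Embed $F$ in $K((\pi))$, and write $o(1)$ for any element of positive valuation. For $f=\sum_j a_j\pi^j\in F$ we have

$$
f'=\sum_j a_j'\pi^j+\frac{\pi'}{\pi}\sum_j j\,a_j\pi^j,
$$

because both sides are derivations that agree on $K(\pi)$. There are two possibilities.

* **(I)** $v(\pi'/\pi)\ge0$. Then $v(f')\ge v(f)$ for all $f$. We set $\vartheta=0$.
* **(II)** $\pi'/\pi$ has a pole, of order $h\ge1$. We set $\vartheta=1$, normalise $v$ by $v(\pi)=1/h$, and put $\lambda=h\pi'/\pi$. Then $v(\lambda)=-1$ and

$$
f'=\big(v(f)+o(1)\big)\lambda f\qquad(f\ne0). \tag{4.3}
$$

In both cases, $v(f')\ge v(f)-\vartheta$.

*Step 1: $v(\mu)\ge-\vartheta$.* Otherwise, the terms containing $\mu$ dominate the left-hand sides of (4.1), so

$$
\mu p=(1+o(1))\beta u,\qquad \mu q=(1+o(1))\alpha u,\qquad \mu u=(1+o(1))\,rpq .
$$

It follows that $v(p)=v(q)=2v(\mu)$ and $v(u)=3v(\mu)$. If $\eta\ne0$, the definition of $\mu$ gives $v(\mu)=v(u)=3v(\mu)$. If $\eta=0$, it gives $\mu^2=(2\alpha\beta+o(1))u$, whence $2v(\mu)=3v(\mu)$. Both conclusions contradict $v(\mu)<0$.

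*Step 2: (I) is impossible.* Here $v(\mu)\ge0$, so (4.1) gives

$$
v(p)+v(q)\ge v(u)\ge\max\{v(p),v(q)\}.
$$

All three valuations are therefore nonnegative, contrary to (4.2). From now on we are in case (II). By Step 1, $\mu=(\gamma+o(1))\lambda$ for some $\gamma\in K$.

*Step 3: a volume inequality.* We claim that $\gamma$ is rational, and that every basis $f_1,f_2,f_3$ of the $k$-span of $p,q,u$ satisfies

$$
4\gamma+v(f_1)+v(f_2)+v(f_3)\le1. \tag{4.4}
$$

Let $c_1,\dots,c_g$ be a transcendence basis of $K/k$. The space $\Omega_{F/k}$ of Kähler differentials has the $F$-basis $e_0=d\pi/\pi$, $e_i=dc_i$ $(1\le i\le g)$. Define the valuation of an exterior form as the least valuation of its coefficients in the induced basis $(e_I)$. The operators $\pi\,\partial/\partial\pi$ and $\partial/\partial c_i$ act termwise on Laurent series, so $v(df)\ge v(f)$.

By genericity, $\Theta:=dp\wedge dq\wedge du\ne0$. It is a $k$-multiple of $df_1\wedge df_2\wedge df_3$, and therefore

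$$
j:=v(\Theta)\ge v(f_1)+v(f_2)+v(f_3).
$$

Let $\mathcal L$ be the Lie derivative, that is, the derivation of the exterior algebra with $\mathcal Lf=f'$ and $\mathcal L(df)=d(f')$. The divergence of (4.1) is $c-4\mu$ for some $c\in k$. Thus

$$
\mathcal L\Theta=(c-4\mu)\Theta=(-4\gamma+o(1))\lambda\,\Theta. \tag{4.5}
$$

We now compute $\mathcal L\Theta$ in the basis $(e_I)$. For $i\ge1$, the form $\mathcal Le_i=d(c_i')$ has nonnegative valuation. The form $\mathcal Le_0=d\lambda/h$ has valuation $-1$, and its $e_0$-coefficient is $(-1+o(1))\lambda$.

Write $\Theta=\sum_I\theta_Ie_I$. Choose $I$ with $v(\theta_I)=j$, taking $0\in I$ if possible. In the $e_I$-coefficient of $\mathcal L\Theta$, terms of valuation at most $j-1$ can come only from $\theta_I'$ and from

$$
\theta_J\,(\mathcal Le_0)\wedge e_{J\setminus\{0\}}\qquad\text{with }0\in J\text{ and }v(\theta_J)=j .
$$

If $0\in I$, only $J=I$ contributes. If $0\notin I$, there is no such $J$. By (4.3), the coefficient is $(j-1+o(1))\lambda\theta_I$ in the first case and $(j+o(1))\lambda\theta_I$ in the second. Comparison with (4.5) shows that $4\gamma+j\in\{0,1\}$, which proves the claim.

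*Step 4: (II) is impossible.* Put $V(f):=v(f)+\gamma$. Then $V(1)=\gamma$ and $V(pq)=V(p)+V(q)-\gamma$, and (4.4) reads

$$
\gamma+V(f_1)+V(f_2)+V(f_3)\le1. \tag{4.6}
$$

Let $f\neq0$ and $\tilde f=f'+(\mu-c)f$, with any $c\in k$. By (4.3), $\tilde f=(V(f)+o(1))\lambda f$. Consequently,

$$
\text{either}\quad V(f)=V(\tilde f)+1\ne0\qquad\text{or}\quad V(f)=0<V(\tilde f)+1. \tag{4.7}
$$

This applies to the pairs $(f,\tilde f)=(p,\beta u)$, $(q,\alpha u)$, $(u,rpq)$ and $(1,\mu)$.

Suppose first that $V(u)\ge0$. By (4.7), $V(p)$ and $V(q)$ are nonnegative, and hence so is $V(\mu)$. Now (4.2) gives $\gamma>0$, so $\gamma=V(\mu)+1\ge1$. By (4.6), we must have $\gamma=1$ and $V(p)=V(q)=V(u)=0$. But then $V(pq)=-1$, which violates (4.7) for $f=u$.

Therefore $V(u)<0$, and (4.7) for $f=u$ yields

$$
\gamma+V(u)=V(p)+V(q)+1. \tag{4.8}
$$

Suppose next that $-1<V(u)<0$. Again $V(p),V(q)\ge0$, so $\gamma>1$ by (4.8), and $V(\mu)=\gamma-1>0$. This forces $\eta=0$, since otherwise $V(\mu)=V(u)$. Then $\mu,q,u$ is a basis of the span of $p,q,u$. By (4.8), $\gamma+V(\mu)+V(q)+V(u)>1$, contrary to (4.6).

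Finally, suppose that $V(u)\le-1$. Then (4.7) gives $V(p)=V(q)=V(u)+1\ne0$, and (4.8) gives $\gamma=V(u)+3$. If $\eta\ne0$, we have $V(\mu)=V(u)$. If $\eta=0$, then

$$
\mu=\alpha p+\beta q=\frac{(2\alpha\beta+o(1))\,u}{(V(u)+1)\lambda},
$$

so $V(\mu)=V(u)+1$. In either case $v(\mu)=V(\mu)-\gamma\le-2$, contrary to Step 1. ∎

**Corollary 4.2.** *If $K$ in Proposition 4.1 is algebraically closed and contains $\mu$, then it contains $p$, $q$ and $u$.*

*Proof.* The field $K$ also contains

$$
\psi:=\mu'+\mu^2=s_1(s_1p+\beta u)+s_2(s_2q+\alpha u)+\eta\big((m(11)-r)u+rpq\big).
$$

If $\eta\ne0$, the coefficient of $q$ in $d\mu\wedge d\psi$ is $r\eta\,d\mu\wedge dp\ne0$. If $\eta=0$, then $\mu$ is nonconstant and does not involve $u$, whereas $\psi$ contains the term $2\alpha\beta u$. In both cases, $\mu$ and $\psi$ are algebraically independent over $k$. Thus $\operatorname{trdeg}K(z)/K\le1$, and the value $1$ is excluded. ∎

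## 5. Interlude

We now turn Definition 2.2 into a property of field extensions. Write $\operatorname{td}(L/F):=\operatorname{trdeg}LF/F$. Two extensions of $K$ are *free* over $K$ if they are algebraically independent over $K$. For algebraically closed $K$, free extensions are linearly disjoint. Moreover, the fraction field of $L_1\otimes_KL_2$ then realises any two differential extensions $L_1,L_2$ of $K$ as free ones.

**Definition 5.1.** A differential field extension $L/K$ of finite transcendence degree is *reducible* if some differential extension of $L$ contains a chain of differential fields $K=F_0\subseteq\dots\subseteq F_N$ along which $\operatorname{td}(L/F_j)$ falls by at most one at each step and ends at $0$.

In model-theoretic terms, the Lascar rank equals the transcendence degree. Passing to algebraic closures does not affect the definition.

**Lemma 5.2.** *Let $y$ be explicit, let $\kappa$ be a subfield of $\mathbb C$, and let $L=\kappa(y,y',\dots)$ have finite transcendence degree over $\kappa$. Then $L/\kappa$ is reducible.*

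*Proof.* An extension of $F$ of transcendence degree at most one lowers $\operatorname{td}(L/F)$ by at most one. Starting from $\kappa$, adjoin finitely many complex numbers, one at a time, until the value $\operatorname{td}(L/\mathbb C)$ is reached. Then pass to $H_0=\mathbb C$.

Let $(K_i)$ be a chain as in Definition 2.2, and suppose that we have reached a field $H_i\supseteq K_i$. In a step of type 1, $\operatorname{trdeg}K_{i+1}/K_i\le1$, and we take $H_{i+1}=H_iK_{i+1}$.

In a step of type 2, $K_{i+1}$ is generated by the entries of a vector $Y$ with $Y'=AY$, for a matrix $A$ over $K_i$. Adjoin to the ambient field a square matrix $Z$ of new indeterminates, and set $Z'=AZ$. Then $\operatorname{td}(L/H_i(Z))=\operatorname{td}(L/H_i)$. The entries of $Z^{-1}Y$ have derivative zero. Adjoining them to $H_i(Z)$ one at a time, we reach a field $H_{i+1}\supseteq K_{i+1}$.

The last field constructed contains $L$. ∎

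The next lemma splits off a step of transcendence degree one after adjoining only copies of $L$ itself. Its proof is a field-theoretic form of the standard argument that a Morley sequence determines its canonical base; compare [9].

**Lemma 5.3.** *Let $K\subsetneq L$ be algebraically closed differential fields with $L/K$ reducible. There are differential $K$-copies $L_1,\dots,L_{l-1}$ of $L$, for some $l\ge1$, such that $L_1,\dots,L_{l-1},L$ are jointly free over $K$ and the following holds. Put*

$$
M=\operatorname{acl}(KL_1\cdots L_{l-1}),\qquad L^+=\operatorname{acl}(ML).
$$

*Then there is an algebraically closed differential field $M\subset M_1\subseteq L^+$ such that $\operatorname{trdeg}M_1/M=1$ and $L^+/M_1$ is reducible.*

*Proof.* Let $x=(x_1,\dots,x_d)$ be a transcendence basis of $L/K$. Take a chain $(F_j)$ as in Definition 5.1, consisting of algebraically closed fields. Let $F$ be a member with $\operatorname{td}(L/F)=d-1$. The relations of $x$ over $F$ are generated by one absolutely irreducible polynomial $\Pi$. Normalise one of its coefficients to $1$, and let $c$ be the tuple of its coefficients.

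Choose differential $F$-copies of $\operatorname{acl}(LF)$, indexed by $j\ge1$, which together with $LF_N$ are jointly free over $F$. Let $L_j$ and $x^{(j)}$ be the resulting copies of $L$ and $x$. Put $G_j=\operatorname{acl}(KL_1\cdots L_j)$, so that $G_0=K$. Every polynomial over $FG_{j-1}$ that vanishes at $x^{(j)}$ is a multiple of $\Pi$.

Consider the space of polynomials of degree at most $\deg\Pi$ that vanish at $x^{(1)},\dots,x^{(j)}$. By the last observation, its dimension falls with each new point until it is spanned by $\Pi$. This space is defined by linear equations over $G_j$, so $c$ lies in some $G_j$. Let $l$ be the least such index. It is positive, because $x$ is algebraically independent over $K$.

For $j\le l$, the tuple $x^{(j)}$ is algebraically independent over $G_{j-1}$. Otherwise it would annul an absolutely irreducible polynomial over $G_{j-1}$. That polynomial would be a scalar multiple of $\Pi$, which would put $c$ in $G_{j-1}$. Thus $L_1,\dots,L_l$ are jointly free over $K$.

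By construction, there is an isomorphism over $FG_{l-1}$ that takes $L_l$ to $L$. Hence $L_1,\dots,L_{l-1},L$ are jointly free over $K$, and $c$ lies in $L^+$. Set

$$
M_1:=L^+\cap\operatorname{acl}(FM).
$$

This field contains $c$, and $\operatorname{td}(L/FM)=d-1$. Therefore $\operatorname{td}(L/M_1)=d-1$, which gives $\operatorname{trdeg}M_1/M=1$. Since $M$ is free from $LF_N$ over $F$, we have $\operatorname{td}(L/F_jM)=\operatorname{td}(L/F_j)$ whenever $F_j\supseteq F$. So $M_1$, followed by these fields $\operatorname{acl}(F_jM)$, is a chain showing that $L^+/M_1$ is reducible. ∎

## 6. From two sites to many

Under the hypothesis of Theorem 2.3(b), we shall find (4.1) on an invariant face of the simplex. A proper face is a null set, so we need to transfer the obstruction to generic initial conditions.

**Theorem 6.1.** *Let $k\subset\mathbb C$ be countable and algebraically closed. Consider a polynomial system*

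$$
z'=\Psi(z,w),\qquad w'=\Gamma(z,w)
$$

*over $k$, where $w$ is a finite, possibly empty, tuple. Suppose that $\Gamma(z,0)=0$ and that $z'=\Psi(z,0)$ is (4.1), with $\alpha\beta r\ne0$. Let $y\in k[z,w]$ satisfy $y(z,0)=a\mu+b$ with $a,b\in k$ and $a\ne0$. If the initial values of a solution are algebraically independent over $k$, then $y$, evaluated along this solution, is not explicit near any point of the interval of existence.*

We shall approach the subspace $w=0$ by means of a valuation. Residues and residue fields are marked by a bar. We use the following standard facts [7].

* A valuation extends to an algebraic closure, and any two such extensions are conjugate. The residue field of an algebraically closed valued field is algebraically closed.
* If elements $b_i$ of a valued extension of $K$ have algebraically independent residues over $\bar K$, they are algebraically independent over $K$. On $K(b)$, the valuation is then the *Gauss valuation*, which assigns to a polynomial the least valuation of its coefficients. In particular, $\operatorname{trdeg}\bar L/\bar K\le\operatorname{trdeg}L/K$.

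Let $\varepsilon$ be transcendental over $k$. Equip $\kappa=\operatorname{acl}k(\varepsilon)$ with the zero derivation and an extension of the $\varepsilon$-adic valuation, so that $\bar\kappa=k$.

**Definition 6.2.** An algebraically closed differential field $L\supseteq\kappa$, with a valuation $v$ extending that of $\kappa$, is *admissible* if

$$
\operatorname{trdeg}\bar L/k=\operatorname{trdeg}L/\kappa<\infty\qquad\text{and}\qquad v(f')\ge v(f)\ \text{ for all }f\in L .
$$

The second condition makes $\bar L$ a differential field. By additivity of transcendence degrees, every algebraically closed differential field between $\kappa$ and an admissible field is admissible.

**Lemma 6.3.** *Let $L$ be an algebraically closed differential extension of $\kappa$ with a finite transcendence basis $b=(b_i)$. Let $v$ extend the Gauss valuation of $\kappa(b)$ to $L$. If $v(b_i')\ge0$ for all $i$, then $L$ is admissible.*

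*Proof.* The field of Puiseux series in $\varepsilon$ over $\operatorname{acl}k(b)$ is algebraically closed, and its valuation agrees with $v$ on $k(\varepsilon,b)$. By conjugacy, $L$ embeds in it as a valued field over $k(\varepsilon,b)$. Under this embedding, the derivations $\partial/\partial b_i$ act coefficientwise, so they do not lower valuations. The claim follows from $f'=\sum_ib_i'\,\partial f/\partial b_i$. ∎

**Lemma 6.4.** *Let $L_1,L_2$ be admissible extensions of an admissible field $K$, free over $K$. Their valuations have a common admissible extension to $\operatorname{acl}(L_1L_2)$ for which $\bar L_1$ and $\bar L_2$ are free over $\bar K$.*

*Proof.* Lift transcendence bases of $\bar K/k$ and $\bar L_i/\bar K$ to tuples $b^{(0)}$ in $K$ and $b^{(i)}$ in $L_i$. By admissibility, these are transcendence bases of $K/\kappa$ and $L_i/K$. Extend the Gauss valuation of $K(b^{(1)},b^{(2)})$ to $\operatorname{acl}(L_1L_2)$.

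The restriction to $L_i$ is conjugate to the given valuation by an automorphism $\phi_i$ of $L_i$ over $K(b^{(i)})$. By linear disjointness, $\phi_1\otimes\phi_2$ extends to an automorphism of $\operatorname{acl}(L_1L_2)$. After conjugating by it, our valuation extends both given ones and is unchanged on $K(b^{(1)},b^{(2)})$. The residues of $b^{(1)},b^{(2)}$ are jointly algebraically independent over $\bar K$, which gives freeness. Lemma 6.3, applied to $(b^{(0)},b^{(1)},b^{(2)})$, gives admissibility. ∎

*Proof of Theorem 6.1.* Suppose that $y$ is explicit near some point. Choose $\varepsilon\in\mathbb C$ transcendental over the field generated by $k$ and the initial values, and take $\kappa\subset\mathbb C$. The functions $z$ and $\hat w=w/\varepsilon$ are algebraically independent over $\kappa$, since any relation would persist to $t=0$ by analyticity.

Extend the Gauss valuation of $\kappa(z,\hat w)$ to the algebraic closure. Since $\Gamma(z,0)=0$, both

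$$
z'=\Psi(z,\varepsilon\hat w)\qquad\text{and}\qquad \hat w'=\varepsilon^{-1}\Gamma(z,\varepsilon\hat w)
$$

have components in $k[\varepsilon,z,\hat w]$. By Lemma 6.3, we obtain an admissible field. The residue $\bar z$ is a generic solution of (4.1).

Call a pair $K\subseteq L$ of admissible fields *bad* if $L/K$ is reducible and $\bar L$ contains a generic solution of (4.1) whose coordinates do not all lie in $\bar K$. The pair

$$
\kappa\subseteq\operatorname{acl}\kappa(y,y',\dots)
$$

is bad. Indeed, it is reducible by Lemma 5.2. The residue field of the larger field contains $\bar y=a\mu(\bar z)+b$, and hence contains $\bar z$ by Corollary 4.2.

Now choose a bad pair $K\subseteq L$ with $d=\operatorname{trdeg}L/K$ minimal, and let $\zeta$ be the corresponding solution in $\bar L$. Clearly $d\ge1$. Apply Lemma 5.3, and transport the valuation of $L$ to its copies. Repeated use of Lemma 6.4 makes $M$ and $L^+$ admissible, with $\bar L$ and $\bar M$ free over $\bar K$. In particular, $\zeta$ does not lie in $\bar M$.

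The intermediate field $M_1$ is admissible, and $\operatorname{trdeg}\bar M_1/\bar M\le1$. If $\zeta$ lay in $\bar M_1$, we would have $\operatorname{trdeg}\bar M(\zeta)/\bar M=1$, contrary to Proposition 4.1. Hence $M_1\subseteq L^+$ is a bad pair. Its transcendence degree is $d-1$, a contradiction. ∎

It remains to locate the face. A *square* is a set of four types obtained by allowing two letters at each of two sites and fixing the letters at all other sites. An *edge* is a pair of types that differ at exactly one site. It is *steep* if the two fitnesses differ.

**Lemma 6.5.** *If at least two sites are selected, some square has a steep edge in each of its two directions.*

*Proof.* Suppose not, and take a steep edge at a site $i$. Change the letter at any other site, in the same way in both endpoints. This produces a square whose edges in the new direction are not steep, so neither fitness changes. By iteration, $m$ is constant on $\{x:x_i=a\}$ for each of the two letters $a$ of the edge, with two different constants.

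Any type with a third letter at $i$ differs in fitness from one of these constants. It therefore lies on a steep edge at $i$, and the same argument applies to its letter. Thus $m$ depends on $x_i$ alone, a contradiction. ∎

*Proof of Theorem 2.3(b).* Non-separability is an equivalence relation on $S$. Merge each class into a single site with the product alphabet. This leaves (2.1) unchanged. Afterwards, any two distinct sites are separable, and at least two are selected.

Choose a square as in Lemma 6.5. Its two steep edges meet in a corner, which we label $11$; then $\alpha\beta\ne0$. Let $r>0$ be the total rate of the partitions that separate its two sites.

The square is a product set. Hence the right-hand side of (2.1) is supported on it whenever $\omega$ is, also for signed $\omega$ of total mass one. For such $\omega$, a partition acts trivially unless it separates the two sites, in which case it produces the product of their marginals. The restricted equation is therefore (4.1), and the restricted mean fitness is $\mu$ up to an additive constant.

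Let $w$ consist of the frequencies of the types outside the square, and put

$$
z=\big(\omega(10)+\omega(11),\ \omega(01)+\omega(11),\ \omega(11)\big).
$$

Then $(z,w)$ are affine coordinates, defined over $\mathbb Q$, on the measures of total mass one. Theorem 6.1 applies, with $y$ the mean fitness and $k$ the algebraic closure of the field generated by the parameters. ∎

## 7. Diploid selection and the limits of the dichotomy

For diploid selection, one replaces the selection term in (2.1) by

$$
\big((W\omega_t)(x)-\omega_t^{\mathsf T}W\omega_t\big)\,\omega_t(x),
$$

where $W$ is a real symmetric matrix indexed by $X$. Theorem 6.1 covers this model too, because parameters can be treated as variables.

**Corollary 7.1.** *Fix recombination rates for which some two sites are separable. For Lebesgue-almost every pair $(W,\omega_0)$, the diploid mean fitness $\omega_t^{\mathsf T}W\omega_t$ is not explicit near any $t_0\ge0$.*

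*Proof.* Let $m$ be the indicator function of one type, so that every site is selected. Choose $k$ and $(z,w)$ as in the preceding proof. Append to $w$ the variables $W(x,x')-m(x)-m(x')$, one for each unordered pair of not necessarily distinct types, with derivative zero. On $w=0$, the system is (4.1), and the mean fitness is $2\mu$ plus a constant. Almost every $(W,\omega_0)$ gives algebraically independent initial values over $k$, so Theorem 6.1 applies. ∎

The following two examples show that Theorem 2.3(b) extends neither to all initial conditions nor to implicit formulae.

**Example 7.2.** Let $m(x)=\sum_i m_i(x_i)$ be additive, and let $\omega_0$ be the product of its single-site marginals. Then $e^{tm}\omega_0/Z_t$ is a product measure for all $t$. Recombination does not affect it, so it is an elementary solution of (2.1) for all rates. Thus exceptional initial conditions can occur even in the interior of the simplex. ◇

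**Example 7.3.** In (4.1), take $s_1=s_2=0$ and $\eta=r=1$, with an interior initial condition. Put $N_t=\exp\int_0^t\mu_\tau\,d\tau$, $a=1-p_0$ and $b=1-q_0$. Then

$$
p=1-\frac aN,\qquad q=1-\frac bN,\qquad u=\frac{N'}N,\qquad N''=\frac{(N-a)(N-b)}{N}.
$$

Multiplying the last equation by $N'$ and integrating leads to

$$
t=\int_1^{N_t}\frac{d\xi}{\sqrt{u_0^2+\xi^2-1-2(a+b)(\xi-1)+2ab\log\xi}} .
$$

So $t$ is a Liouvillian function of $N$, although, by Theorem 2.3(b), $N$ is generically not an explicit function of $t$. The dichotomy concerns formulae for the solution as a function of time, as in [3]. We do not classify the parameters for which an implicit representation of this kind exists. ◇
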